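\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\underline{\operatorname{Hom}}}

\begin{document}

\title{Weighted twisted stable maps to tame Artin stacks}
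\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsson and Webb constructed proper moduli stacks of twisted stable maps with colliding marked points when the target is a tame Deligne--Mumford stack. We extend their theorem to all tame Artin stacks. We determine the targets for which their stabilization morphisms exist. For these targets the coarse moduli space is projective over that of weighted stable maps to the coarse target, and we show by example that this fails in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Olsson and Webb \cite{OW} have merged the twisted stable maps of Abramovich--Vistoli \cite{AV} with the weighted theory of Hassett \cite{Has}, Alexeev--Guy \cite{AG} and Bayer--Manin \cite{BM}. Their main theorem gives a proper moduli stack when the target is a tame Deligne--Mumford stack. The unweighted theory is known for all tame Artin stacks \cite{AOV}. The weighted theory in that generality is left open in \cite[1.14]{OW}, even for abelian stabilizers. This article settles the question. In outline, the results are these.
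\begin{itemize}
\item For every tame Artin stack with projective coarse space, weighted twisted stable maps of fixed degree form a proper algebraic stack.
\item The stabilization morphisms of \cite{OW} exist for all weights exactly when the identity component of every stabilizer is central.
\item Under the same condition the coarse moduli space is relatively projective. This is new also for Deligne--Mumford targets, and it is false for general tame stacks.
\end{itemize}

The following example shows what changes for Artin stacks. Let $p$ be an odd prime, let $G=\mu_p\rtimes\mu_2$, and let $R$ be a discrete valuation ring of mixed characteristic $(0,p)$. Let $Y\colon y^2=(z-c_1)(z-c_2)(z-c_3)$ be an elliptic curve over $R$, with a $p$-torsion point $\xi\neq0$ that reduces to the origin. The point $\xi$ defines a $\mu_p$-torsor on $Y$, and so a $G$-torsor on $[Y/\mu_2]$. Regard $[Y/\mu_2]$ as a rational tail, attached at $\infty$, with three markings $c_i$ of small weight. In the generic fiber the monodromy is dihedral, so the tail is stable in the sense of \cite{OW} and its node must survive in any limit. In the closed fiber the torsor reduces to $\mu_2$, so the tail is unstable.

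The remedy is to rescale $z$ until $z(\xi)$ is a unit. Then the three markings collide, $Y$ degenerates to a cuspidal cubic, and $\xi$ reduces to a nonzero point of $\operatorname{Pic}^0=\mathbf G_a$. The limit is a tail with only two special points that carries a nonabelian torsor. Such tails are excluded in \cite{OW}, where the coarse map must have finitely many automorphisms. We show that admitting them is enough.

\subsection{Stable maps}
Let $\cX$ be a separated tame Artin stack of finite type over a noetherian scheme $B$, with coarse space $X$. Fix a genus $g$ and weights $\ba=(a_1,\dots,a_n)$ in $(0,1]\cap\Q$.

The sources of our maps are the generalized log twisted curves $\bC$ of \cite{OWI}, recalled in \ref{S:glt}. Each has a prestable curve $C$, markings $s_1,\dots,s_n$ in the smooth locus that may coincide, and a stack $\ms C$ with coarse space $C$ and abelian stabilizers. The \emph{weight} of a point or subcurve is the sum of the $a_i$ over the markings on it.

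Let $f\colon\ms C\to\cX$ be a morphism with coarse map $\bar f\colon C\to X$. Let $E$ be a subcurve of a geometric fiber, with reduced preimage $\ms E$. We call $E$ \emph{constant} if $\bar f(E)$ is a point. Following \cite{OW}, we say that $E$ has an \emph{abelian contraction} if $f|_{\ms E}$ factors through a representable morphism $BA\to\cX$, where $A$ is now any finite commutative group scheme.

\begin{defn}\label{D:stable}
A \emph{stable map of type $(g,\ba)$} is a generalized log twisted curve $\bC$ of genus $g$, all of whose points have weight at most $1$, together with a representable morphism $f\colon\ms C\to\cX$, such that in every geometric fiber:
\begin{enumerate}
\item[(i)] $\bar f$ is nonconstant or $2g-2+\sum a_i>0$;
\item[(ii)] every constant rational bridge carries a marking;
\item[(iii)] no rational tail of weight at most $1$ has an abelian contraction.
\end{enumerate}
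\end{defn}

Under hypothesis (i), this is the definition of \cite{OW} if $\cX$ is Deligne--Mumford. It is that of \cite{AOV} if all weights are $1$. See \ref{P:compare}.

\begin{rem}
Condition (i) is the usual numerical hypothesis of the weighted theory. It is not spelled out in \cite{OW}, but it cannot be dropped. Take $\cX=BS_3$ over the complex numbers, $g=0$, and four weights $1/2$. Glue two tails with monodromies $(\alpha,\alpha)$ and $(\beta,\beta)$, for distinct transpositions $\alpha,\beta$, and smooth the node. Contracting either tail gives a limit satisfying all the other conditions, so limits are not unique.
\end{rem}

\subsection{Properties of the stack of stable maps}
Let $\ms K_{g,\ba}(\cX)$ be the fibered category of stable maps. If $X$ is projective over $B$, with relatively ample bundle $\ms O_X(1)$, let $\ms K_{g,\ba}(\cX,d)$ be the part where $\bar f^*\ms O_X(1)$ has degree $d$. The main theorem removes the Deligne--Mumford hypothesis from \cite[1.6 and 1.7]{OW}.

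\begin{thm}\label{T:main}
Let $\cX$ be a separated tame Artin stack of finite type over $B$.
\begin{enumerate}
\item[(i)] $\ms K_{g,\ba}(\cX)$ is an algebraic stack, locally of finite type over $B$, with finite diagonal. If $\cX$ is proper, it satisfies the existence part of the valuative criterion.
\item[(ii)] If $X$ is projective, then $\ms K_{g,\ba}(\cX,d)$ is proper over $B$. It is a global quotient stack whenever $\cX$ is.
\end{enumerate}
\end{thm}

Call $\cX$ \emph{central} if the identity component of each geometric stabilizer lies in the center of that stabilizer. Deligne--Mumford stacks are central, as are stacks with abelian stabilizers. Write $K_{g,\ba}(\cX,d)$ for the coarse space of $\ms K_{g,\ba}(\cX,d)$.

\begin{thm}\label{T:proj}
If $\cX$ is central and $X$ is projective, then $K_{g,\ba}(\cX,d)$ is projective over $K_{g,\ba}(X,d)$. On the other hand, let $\cX=\PP^1\times B(\mu_p\rtimes\mu_2)^3$ over an algebraically closed field of odd characteristic $p$, and let $\ba$ consist of nine weights $1/9$ and one weight $1$. Then $K_{0,\ba}(\cX,1)$ is projective neither over $K_{0,\ba}(\PP^1,1)$ nor over the field.
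\end{thm}

\subsection{Stabilization morphisms}
Let $\ba\leq\bb$ be weights, and consider only maps satisfying \ref{D:stable}(i) for $\ba$. An \emph{$\ba$-stabilization} of a $\bb$-stable map is a factorization through a contraction onto an $\ba$-stable map (see \ref{S:contr}). The next result gives the exact range of validity of \cite[1.9]{OW}.

\begin{thm}\label{T:stab}
\textup{(i)} If $\cX$ is central, then $\ba$-stabilizations are unique, and the maps admitting one form a closed substack $\ms K^{\ba\text{\rm-stab}}_{g,\bb}(\cX)\subset\ms K_{g,\bb}(\cX)$ that contains all maps with smooth coarse curve. Hence there is a morphism $\ms K^{\ba\text{\rm-stab}}_{g,\bb}(\cX)\to\ms K_{g,\ba}(\cX)$.

\textup{(ii)} If $\cX$ is not central, there are weights $\ba\leq\bb$ such that no closed substack of $\ms K_{0,\bb}(\cX)$ containing the maps with smooth coarse curve consists of maps admitting an $\ba$-stabilization.
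\end{thm}

\subsection{Method and earlier work}
In \cite{OW} properness is deduced from stabilization, so by \ref{T:stab}(ii) another argument is needed. We first allow nonabelian stabilizers at colliding points. Representable maps from these curves form a stack that is proper over the stack of prestable maps to $X$ (Theorem \ref{T:pre}). Thus every model of the coarse curve over a discrete valuation ring carries exactly one limit. We then rescale each unstable tail for as long as the stabilizers of this limit remain abelian.

The closest precedent for the first step is Deopurkar's work on branched covers with colliding branch points \cite{Deo}. Describing a singular cover as a subalgebra of its normalization corresponds to his crimps. We rely on the stack of orbicurves of Bragg--Olsson--Webb \cite{BOW}. The second step is in the spirit of Langton's semistable reduction \cite{Lan}. The counterexample in \ref{T:proj} uses Hironaka's device of a numerically trivial effective cycle.

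\subsection{Hypotheses and terminology}
The stack $\cX$ is as above throughout. A \emph{trait} is the spectrum of a complete discrete valuation ring $R$ with algebraically closed residue field $k$. Its fraction field is $K$ and its valuation is $v$. We replace traits by extensions without comment, as the valuative criteria allow. A \emph{global quotient} is the quotient of an algebraic space by some $\mathrm{GL}_N$.

\section{Preliminaries}

\subsection{Tame stacks}
We use the following facts about separated tame stacks.
\begin{enumerate}
\item[(T1)] \cite[\S\S2--3]{tame} The coarse space commutes with base change and inherits flatness, and pushforward to it is exact. \'Etale locally near a geometric point $x$ of $X$ we have $\cX=[W/G]$, with $W$ finite over $X$ and $G$ a finite flat linearly reductive group scheme whose fiber at $x$ is the stabilizer. There is an exact sequence $1\to\Delta\to G\to H\to1$, with $\Delta$ diagonalizable and connected at $x$, and $H$ constant of invertible order. Such a group scheme is diagonalizable \'etale locally near any commutative fiber. In particular the points with abelian stabilizer form an open set.
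\item[(T2)] \cite[\S4 and C.2]{AOV} The stack of twisted stable maps to $\cX$ is proper and quasi-finite over the stack of stable maps to $X$. If $\mc Z$ is a proper flat tame stack, then $\Hom(\mc Z,\cX)$ is algebraic and quasi-separated, and is of finite type over $\Hom(\mc Z,X)$.
\item[(T3)] \cite[3.1]{BV} Let $O$ be a discrete valuation ring over $X$. A lift to $\cX$ of its generic point extends to a representable morphism from a root stack of $\Spec O$ at its closed point.
\item[(T4)] Given two morphisms from a normal stack to $\cX$, an isomorphism between them on a dense open substack extends uniquely. This holds because the diagonal of $\cX$ is finite.
\end{enumerate}

\subsection{Prestable curves}
A \emph{tree} in a prestable curve over an algebraically closed field is a connected subcurve of arithmetic genus $0$ that meets the rest of the curve in one point, called its node. A \emph{tail} is an irreducible tree. Every tree contains a tail. A \emph{bridge} is a smooth rational component meeting the rest in two points.

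A \emph{contraction} is a morphism $q\colon C\to D$ of marked prestable curves with $Rq_*\ms O_C=\ms O_D$. A nontrivial fiber over a smooth point is a tree. A nontrivial fiber over a node is unmarked, has genus $0$, and meets the rest in two points. Over a trait, any morphism that is an isomorphism on generic fibers is a contraction. A contraction of one geometric fiber extends over an \'etale neighborhood, and contractions are determined by their fibers \cite[4.9, 4.17]{OWI}. A map to $X$ that is constant on the fibers of $q$ factors through $q$.

Weighted stable maps of fixed degree to a projective scheme form a proper stack \cite[1.9]{AG}, \cite[1.1.4]{BM}.

\subsection{Generalized log twisted curves}\label{S:glt}
We recall \cite[\S\S2--3]{OWI}. Let $I$ be a finite set. A finite subgroup $\Lambda\subset(\Q/\Z)^I$ determines an \emph{admissible monoid} $N$, its preimage in $\Q_{\geq0}^I$. A generalized log twisted curve amounts to a twisted curve $\ms C^{\rm nd}$ with stack structure only at nodes, markings $s_i$, and a subsheaf $\ms N\subset\bigoplus s_{i*}\Q_{\geq0}$ that is locally the image of an admissible monoid. These objects form a stack $\fM^{glt}$. It is smooth over $\Z$ and \'etale over the stack of pairs $(\ms C^{\rm nd},\{s_i\})$.

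The stack $\ms C$ equals $\ms C^{\rm nd}$ away from the markings. Let $x$ be a geometric point lying on the markings $s_i$, $i\in I$, with local equations $h_i$. Let $O$ be the strict henselization of $C$ at $x$, and let $N=\ms N_x$. Over $O$ the stack $\ms C$ is
\begin{equation}\label{E:chart}
[\Spec(O\otimes_{\Z[\mathbf N^I]}\Z[N])/D(\Lambda)],
\end{equation}
where the $i$th generator maps to $h_i$. This is the universal stack on which the $\Q$-divisors $\sum\theta_is_i$, $\theta\in N$, become generalized effective Cartier divisors, additively in $\theta$. Let $\mc L_\theta$ be the corresponding line bundle.

Every line bundle on \eqref{E:chart} is isomorphic to some $\mc L_\theta$, and the class of $\theta$ in $\Lambda$ is unique. We call $\theta_i\in\Q/\Z$ the \emph{age} at $s_i$. It is locally constant along $s_i$. The degree of a line bundle on a tree is congruent modulo $\Z$ to the sum of its ages at the markings and at the node of the tree.

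\subsection{Extending maps over a trait}
An \emph{orbicurve} is a proper flat tame stack $\ms C$ whose coarse space $C$ is a prestable curve, and whose geometric fibers are reduced with trivial generic stabilizers. A representable map $\ms C\to\cX$ with coarse map $\bar f$ is the same as a finite $C$-morphism from $\ms C$ to $\mc Y=C\times_X\cX$.

\begin{prop}\label{P:hull}
Let $C$ be a prestable curve over a trait and $\bar f\colon C\to X$ a morphism. Let $f_K\colon\ms C_K\to\cX$ be a representable map from an orbicurve, with coarse map $\bar f_K$. After a finite extension of $R$, the map $f_K$ extends to a representable map from an orbicurve, with coarse map $\bar f$. Over any open subset of $C$ the extension is unique up to unique isomorphism.
\end{prop}

\begin{proof}
A uniformizer $\pi$ of $R$ is a uniformizer at each generic point of $C_k$. By (T3), after adjoining a root of $\pi$, the generic section of $\mc Y\to C$ extends over these points. Gluing it to $\ms C_K$ gives a finite algebra $\ms A_U$ on $\mc Y_U$, where $U\subset C$ is the complement of finitely many closed points. Put $\ms A=j_*\ms A_U$, where $j\colon\mc Y_U\to\mc Y$ is the inclusion.

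In a chart $\mc Y=[W/G]$, regard $\ms A_U|_W$ as a coherent sheaf on $U$. It is Cohen--Macaulay, since $\ms C_K$ is a reduced curve and $G$ is finite and flat. So its associated points are generic points of $C$. As $C\setminus U$ has codimension $2$ in each component, $\ms A$ is coherent \cite[5.11.1]{EGA}, and it has depth $2$ along $C\setminus U$. Thus $\ms C=\Spec_{\mc Y}\ms A$ is flat over $R$, and its closed fiber has no embedded points. That fiber is generically $C_k$, so it is reduced. The coarse space of $\ms C$ is $\Spec j_*\ms O_U=C$.

By (T4), two extensions agree at the generic points of $C_k$, hence over some $U$ as above. Both are Cohen--Macaulay, so each is recovered from its restriction to $U$ by $j_*$.
\end{proof}

\section{Collisions with nonabelian stabilizers}

\begin{pg}
Let $\fT$ be the stack of orbicurves of genus $g$ with $n$ sections in the smooth locus of the coarse curve. By \cite{BOW}, proper flat tame stacks with connected, one-dimensional, generically schematic fibers form an algebraic stack. Our further conditions are open, so $\fT$ is algebraic. It is locally of finite type over $\Z$ by the usual limit arguments. It is quasi-separated by (T2), because the stack of prestable curves is.

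Let $\fM^\circ$ be the stack of smooth twisted curves with $n$ disjoint markings. It is a disjoint union of copies of $\mc M_{g,n}$, indexed by the orders of the stabilizers. The gerbe at a marking is determined by the stack and the section, so $\fM^\circ\to\fT$ is a monomorphism. It is quasi-compact, since the orders are bounded in any quasi-compact family.

Define $\fM$ to be the normalization of $\fT$ in $\fM^\circ$. It is normal, finite over $\fT$, and contains $\fM^\circ$ as a dense open substack \cite[Tags 03GR, 02LR]{SP}. We call its objects $\bC$ \emph{generalized twisted curves}. Every point of $\fM$ has a \emph{smoothing}, meaning a trait through it with generic point in $\fM^\circ$.
\end{pg}

\begin{lem}\label{L:local}
Let $\bC$ be a generalized twisted curve over an algebraically closed field.
\begin{enumerate}
\item[(i)] Away from the points where several markings coincide, $\ms C$ is a twisted curve with stack structure only at nodes and markings.
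\item[(ii)] The normalization $\nu\colon\ms C^\dagger\to\ms C$ at the marked points is a twisted curve with coarse space $C$. The sheaf $\nu_*\ms O_{\ms C^\dagger}/\ms O_{\ms C}$ is killed by $\ms O_C(-\sum s_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smoothing, with orbicurve $\ms C_R$.

(i) The identity of $\ms C_K$ is a twisted stable map to $\ms C_R$. By (T2) it has a limit $\widetilde{\ms C}\to\ms C_R$. The coarse map is a stable contraction, so it is an isomorphism away from the collisions. By the uniqueness in \ref{P:hull}, the same holds for the map of stacks.

(ii) Let $x$ be a marked point. By (T3), near $x$ some root stack of $C$ maps representably to $\ms C$. This map is finite and birational, so it is the normalization.

Let $O$ be the strict henselization of $C_R$ at $x$, a regular local ring of dimension $2$. Let $h=\prod h_i$, over the markings through $x$. For a vector bundle $\mc V$ on $\ms C_O$, the $O$-modules $M=\Gamma(\mc V)$ and $M'=\Gamma(\mc V^\vee)$ have depth $2$, so they are free. The pairing gives a map $\beta\colon M\to M'^\vee$, which is an isomorphism away from the markings.

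At the generic point of $s_i$ we have a root stack $u^r=h_i$. There $\mc V$ splits into line bundles, and the generators of each pair to a unit or to $u^au^{r-a}=h_i$. So $h\beta^{-1}$ is regular in codimension $1$, hence everywhere. On the closed fiber we have
\[
M_k\subset\Gamma(\nu^*\mc V)\subset M_k'^\vee ,
\]
so $h$ kills $\Gamma(\nu^*\mc V)/M_k$. Now take $\mc V$ to be the regular representation in a chart $[W/G]$.
\end{proof}

\begin{prop}\label{P:abelian}
The stack $\fM^{glt}$ is isomorphic, over $\fT$, to the open substack $\fM^{\rm ab}\subset\fM$ of curves with abelian stabilizers.
\end{prop}

\begin{proof}
Since $\fM^{glt}$ is normal and $\fM^\circ$ is dense in it, the morphism $\fM^{glt}\to\fT$ lifts to $\fM^{\rm ab}$.

Conversely, let $S$ be a normal noetherian scheme, and take an object of $\fM^{\rm ab}(S)$ with generic fibers in $\fM^\circ$. Its orbicurve $\ms C$ is normal. We show that it comes from a unique generalized log twisted curve. By \ref{L:local}(i) and \cite[2.3]{AOV}, removing the stack structure along the markings gives a twisted curve $\ms C^{\rm nd}$.

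Let $x$, $I$, $h_i$ and $O$ be as in \ref{S:glt}. By (T1) we have $\ms C_O=[\Spec\ms A/D(\Lambda)]$, where $D(\Lambda)$ is the stabilizer. The algebra $\ms A$ is $S$-flat with Cohen--Macaulay fibers, so it is free over $O$. It is a torsor away from the markings. Hence $\ms A=\bigoplus_{\lambda\in\Lambda}Oe_\lambda$, with each $e_\lambda$ invertible away from the markings. For $m=|\Lambda|$ we can therefore write
\[
e_\lambda^m=(\text{unit})\cdot\prod_{i\in I}h_i^{m\theta_i(\lambda)} .
\]
The generic fiber is a root stack, so $0\leq\theta_i(\lambda)<1$. Since $e_\lambda e_\mu\in Oe_{\lambda+\mu}$, the map $\theta\colon\Lambda\to(\Q/\Z)^I$ is a homomorphism. If $\theta(\lambda)=0$ then $e_\lambda$ is a unit, which at a fixed point forces $\lambda=0$. So $\Lambda$ defines an admissible monoid $N$.

The elements $u\,e_\lambda\prod h_i^{c_i}$, with $u\in O^\times$ and $c_i\in\mathbf N$, form a monoid that is an extension of $N$ by $O^\times$. It splits because $N^{\rm gp}$ is free. After rescaling the $h_i$ by units, a splitting identifies $\ms C_O$ with \eqref{E:chart}.

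The monoid $N$ is determined by $\ms C$, since $\Lambda$ is the group of ages of line bundles on $\ms C_O$. So the local descriptions spread out to a unique admissible sheaf, and the local isomorphisms glue by (T4). For the same reasons, every isomorphism of such marked orbicurves comes from a unique isomorphism of generalized log twisted curves. Applied to smooth charts of the two stacks, this gives an inverse to $\fM^{glt}\to\fM^{\rm ab}$.
\end{proof}

Let $\ms S(\cX)$ be the stack of pairs $(\bC,f)$, with $\bC$ a generalized twisted curve and $f\colon\ms C\to\cX$ representable. It is open in a $\Hom$-stack over $\fM$. So it is algebraic, quasi-separated and locally of finite type. By \ref{P:abelian}, $\ms S(X)$ is the stack of maps to $X$ from marked prestable curves.

\begin{thm}\label{T:pre}
The morphism $\ms S(\cX)\to\ms S(X)$ is proper with finite diagonal.
\end{thm}

\begin{proof}
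The valuative criteria follow from \ref{P:hull}, because $\fM\to\fT$ is finite. An automorphism of $(\ms C,f)$ over $C$ is determined at the generic points of $C$, where it lies in a finite group scheme. So the diagonal is finite. It remains to prove quasi-compactness.

Let $(C,\{s_i\},\bar f)$ be a family over a noetherian scheme $S$. After stratifying, we may assume that any two markings are equal or disjoint. Put $\mc Y=C\times_X\cX$ and $Z=\sum s_i$. For a geometric point $(\bC,f)$ over $S$, the map $\ms C^\dagger\to\mc Y$ is a twisted stable map lying over the identity of $C$. By (T2), all such maps occur in a family over an $S$-scheme $S_1$ of finite type. Let $\ms A^\dagger$ be the corresponding finite algebra on $\mc Y_{S_1}$. By \ref{L:local}(ii), $\ms C$ is the spectrum of the preimage of a subalgebra of a fiber of $\ms A^\dagger|_Z$.

After an \'etale cover of $S_1$, the stack $\mc Y\times_CZ$ has a finite flat cover by a scheme finite over $S_1$. The pullback of $\ms A^\dagger|_Z$ to this cover is a vector bundle on $S_1$. Hence the subalgebras of $\ms A^\dagger|_Z$ with flat quotient are parametrized by a closed subscheme $S_2$ of a finite union of Grassmannians. Their preimages in $\ms A^\dagger$ define an orbicurve over $S_2$ with a representable map to $\cX$. The scheme $S_2\times_{\fT}\fM$ is finite over $S_2$, and it surjects onto $S\times_{\ms S(X)}\ms S(\cX)$.
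\end{proof}

\begin{rem}
If $X$ is projective, it follows that the objects of $\ms S(\cX)$ whose coarse map is $\ba$-stable of degree $d$ also form a proper stack. This is a second compactification, with no condition on monodromy.
\end{rem}

\section{The algebraic stack $\ms K_{g,\ba}(\cX)$}

\begin{pg}
Fix a trait and an object of $\ms S(\cX)(K)$. A \emph{model} is an extension of its coarse map to $\ms S(X)(R)$. By \ref{T:pre} each model lifts uniquely to $\ms S(\cX)$, and we call the lift its \emph{hull}. Stabilizers and abelian contractions on a model always refer to the hull. By \ref{P:hull}, two models that agree on an open set have the same orbicurve and map there. If a subcurve has an abelian contraction, then all its stabilizers are abelian, because $f$ is representable.
\end{pg}

\begin{lem}\label{L:special}
\textup{(i)} If a tree in the generic fiber of a model has an abelian contraction, then so does its specialization.

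\textup{(ii)} For a flat family of trees over a noetherian scheme $S$, the locus in $S$ where an abelian contraction exists is constructible.
\end{lem}

\begin{proof}
(i) The node of the tree persists, so the closure $\ms T$ of the tree in the hull is an orbicurve. Let $T$ be its coarse space. The map $BA\to\cX$ consists of a point $y_K$ and an embedding $A\subset\underline{\operatorname{Aut}}(y_K)$. Since $\cX\to X$ is proper, $y_K$ extends to some $y\in\cX(R)$. The closure $\bar A$ of $A$ in $\underline{\operatorname{Aut}}(y)$ is finite, flat, commutative and linearly reductive.

By \ref{P:hull}, $\ms T_K\to BA$ extends to a representable map $\ms T'\to B\bar A$, where $\ms T'$ has coarse space $T$. The composite $\ms T'\to B\bar A\to\cX$ is representable. By uniqueness it is $f|_{\ms T}$.

(ii) The stabilizers of $\cX$ have bounded order, so only finitely many diagonalizable groups $A$ occur. By (T2), the stacks $\Hom(\ms T,BA)$ and $\Hom(BA,\cX)$ are of finite type over $S$. So is the stack of factorizations of $f|_{\ms T}$, and its image is constructible.
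\end{proof}

The proof of (ii) also shows that having an abelian contraction is unaffected by extension of algebraically closed fields.

\begin{lem}\label{L:compare}
Let $q_1\colon C_3\to C_1$ and $q_2\colon C_3\to C_2$ be morphisms of models. Let $E$ be a tail in the closed fiber of $C_3$ that $q_2$ sends to a point with abelian stabilizer. Then $E$ has an abelian contraction. If $E_1=q_1(E)$ is a tail, then $E_1$ has one too.
\end{lem}

\begin{proof}
Apply \ref{P:hull} to $C_3$ with target $\ms C_j$, and compose with $\ms C_j\to\cX$. By uniqueness the result is the hull of $C_3$. So $q_j$ lifts to a representable map $\ms C_3\to\ms C_j$ over $\cX$. For $j=2$ it sends $\ms E$ to the residual gerbe at $q_2(E)$, which proves the first claim. For $j=1$ it gives a finite map $\ms E\to\ms E_1$ that is an isomorphism away from the node. As $\ms E_1$ is normal at the node, this map is an isomorphism.
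\end{proof}

\subsection{Rescaling a tail}\label{S:rescale}
Let $R$ be the ring of a trait or an algebraically closed field. Let $(\bC,f)\in\ms S(\cX)(R)$, and let $E$ be a constant tail in the closed fiber. Let $C\to D$ be the contraction of $E$, with image point $x$. Near $x$ we have the standard description
\[
C=\{zU=tV\}\subset D\times\PP^1,
\]
where $z$ is a local equation of a section through $x$ and $t\in\mathfrak m_R$. Put $w=V/U$. The markings on $E$ are given by equations $w=c_i$ with $c_i\in R$.

Let $\sigma$ be a variable and $S=\Spec R[\sigma,t/\sigma]$. Define a family in $\ms S(X)(S)$ by modifying $D$ near $x$ to
\begin{equation}\label{E:rescale}
\{zU=(t/\sigma)V\},\qquad\text{with markings } w=\sigma c_i .
\end{equation}
Where $\sigma$ is invertible, multiplication of $w$ by $\sigma$ identifies $C$ with this family. So the family lifts to $\ms S(\cX)$ there.

Let $O$ be a valuation ring of the function field of $S$ that contains $R[\sigma,t/\sigma]$. By \ref{T:pre} the lift has a well-defined limit point along $O$. We call $O$ \emph{good} if this limit has abelian stabilizer at $w=0$. By (T1) this is an open condition on the limit point.

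\begin{lem}\label{L:cone}
Over an algebraically closed field $k$, a constant tail $E$ has an abelian contraction if and only if the $\sigma$-adic valuation ring is good.
\end{lem}

\begin{proof}
Work over $k[[\sigma]]$. Let $C_1$ be the trivial model and $C_2$ the model \eqref{E:rescale}. If $E$ has an abelian contraction, apply \ref{L:special}(i) to $C_2$. For the converse, let $C_3$ be the blowup of $C_2$ at $w=\sigma=0$. It maps to $C_1$, and the exceptional curve, with coordinate $w/\sigma$, maps onto $E$. Apply \ref{L:compare}.
\end{proof}

\begin{pg}\label{P:central}
Suppose that $\cX$ is central. Then each geometric stabilizer is a product $\Delta\times H$, with $\Delta$ connected and $H$ \'etale. A connected constant subcurve maps to a residual gerbe $B(\Delta\times H)$. It has an abelian contraction if and only if the resulting $H$-torsor has abelian monodromy group.
\end{pg}

\begin{cor}\label{C:few}
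\textup{(i)} A constant tail with at most one marking has an abelian contraction.

\textup{(ii)} If $\cX$ is central and $\bC\in\fM^{glt}$, then so does a constant tail whose markings all lie at one point $x$.
\end{cor}

\begin{proof}
Part (i) follows from \ref{L:cone} and \ref{L:local}(i).

For (ii), which for finite groups is \cite[2.20]{OW}, let $P\to\ms E$ be the $H$-torsor. Away from $x$ and the node, $\ms E$ is $\mathbf G_m$. So each irreducible component of $P$ is generically a Kummer cover, and has one point over $x$. Since $P$ is smooth away from $x$, the components through a given point over $x$ form a connected component of $P$. Its stabilizer in $H$ is the image of the abelian stabilizer of $x$.
\end{proof}

\begin{pg}\label{P:compare}
We can now compare definitions, assuming \ref{D:stable}(i). Stability in \cite{OW} amounts to \ref{D:stable}(iii), together with the requirement that every constant rational component have at least three special points. That requirement implies \ref{D:stable}(ii). If $\cX$ is central, then by \ref{C:few}(ii) it follows in turn from \ref{D:stable}. So the definitions agree for Deligne--Mumford stacks.

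If all weights are $1$, then \ref{C:few}(i) shows that \ref{D:stable} says that $\bar f$ is stable, as in \cite{AOV}. If $\cX$ has abelian stabilizers, it says that $\bar f$ is $\ba$-stable.
\end{pg}

\begin{prop}\label{P:open}
$\ms K_{g,\ba}(\cX)$ is an open substack of $\ms S(\cX)$.
\end{prop}

\begin{proof}
By \ref{P:abelian} the condition $\bC\in\fM^{glt}$ is open. So are the bound on weights and \ref{D:stable}(i). Over a noetherian base, consider the locus where (ii) or (iii) fails. After a stratification and a finite cover, the tails and bridges form flat families. So this locus is constructible by \ref{L:special}(ii).

It is also stable under specialization. A tail violating (iii) specializes to a tree, and by \ref{L:special}(i) any tail of that tree violates (iii). The specialization of an unmarked constant bridge contains an unmarked constant bridge or tail. The former violates (ii), and the latter violates (iii) by \ref{C:few}(i).
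\end{proof}

\section{Properness of the moduli of stable maps}

\subsection{Valuative criterion for separatedness}
Let $C_1$ and $C_2$ be two models with stable hulls. By \ref{T:pre} it is enough to show that the models agree.

Let $C_3\to C_1\times_RC_2$ be the weighted stable limit of the diagonal, with all weights $1/n$. Then $C_3$ is a model, with morphisms $q_j\colon C_3\to C_j$. No tail and no unmarked bridge of its closed fiber is collapsed by both $q_1$ and $q_2$.

Suppose that $q_2$ collapses a tail $E$. Then $E$ is constant, has weight at most $1$, and is not collapsed by $q_1$. If $q_1$ collapses all the other components, then the closed fiber of $C_1$ is a constant $\PP^1$ of weight at most $2$, contrary to \ref{D:stable}(i). Otherwise $q_1(E)$ is a tail with the same markings as $E$. It has an abelian contraction by \ref{L:compare}, contrary to \ref{D:stable}(iii).

By symmetry, neither $q_j$ collapses a tail. So both are isomorphisms over the smooth locus and collapse only unmarked bridges. If $q_2$ collapses such a bridge, its image in $C_1$ is an unmarked constant rational component with two branches of nodes. This contradicts \ref{D:stable}(ii), or \ref{D:stable}(i) if the two branches meet. The same holds with the indices exchanged, so $C_1=C_3=C_2$.

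Hence the diagonal of $\ms K_{g,\ba}(\cX)$ is proper. By \ref{D:stable}(i) the automorphism group of the coarse map is affine. The automorphism group of the stable map is finite over it by \ref{T:pre}. Being affine and proper, it is finite. So the diagonal is finite.

\subsection{Gauss valuations}\label{S:gauss}
For real $r\geq0$ let $v_r$ be the valuation on $K(\sigma)$ with
\[
v_r\Big(\sum c_j\sigma^j\Big)=\min_j\,(v(c_j)+jr),
\]
and let $O_r$ be its valuation ring. It is discrete if $r$ is rational. For fixed $\phi\neq0$, the function $r\mapsto v_r(\phi)$ is continuous and piecewise linear, with finitely many pieces and rational coefficients.

Let $O_+$ be the set of $\phi$ lying in $O_r$ for all small $r>0$. It is the valuation ring of $v_0$ followed by the $\sigma$-adic valuation of $k(\sigma)$. Let $O_\infty$ be the set of $\phi$ lying in $O_r$ for all large $r$. It is the valuation ring of the $\sigma$-adic valuation followed by $v$. Limits along these two rings can be computed in two steps.

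\begin{lem}\label{L:gauss}
Let $S=\Spec R[\sigma,t/\sigma]$ with $t\in\mathfrak m_R$. Let $\mc F\to S$ be proper with finite diagonal, let $\xi$ be a section over $K(\sigma)$, and let $\mc U\subset\mc F$ be open. Call a valuation ring good if the limit of $\xi$ along it lies in $\mc U$.
\begin{enumerate}
\item[(i)] The real numbers $r$ with $0\leq r\leq v(t)$ and $O_r$ good form a finite union of closed intervals with rational or infinite endpoints.
\item[(ii)] $O_+$ is good if and only if $O_r$ is good for all small $r>0$.
\item[(iii)] If $t=0$, then $O_\infty$ is good if and only if $O_r$ is good for all large $r$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of $\xi$ in the coarse space of $\mc F$ is proper and birational over $S$. By Chow's lemma it is dominated by a scheme with the same properties. Cover the preimage of $\mc U$ in this scheme by finitely many affine opens $\Spec R[\Phi_j]$, with $\Phi_j\subset K(\sigma)$ finite. A valuation ring is good exactly when it contains some $\Phi_j$. The claims now follow from \ref{S:gauss}.
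\end{proof}

\subsection{Valuative criterion for properness}
Assume that $\cX$ is proper, and fix a stable map over $K$. Call a model \emph{admissible} if all its stabilizers are abelian and all its points have weight at most $1$. By \ref{P:abelian}, the source of its hull is then a generalized log twisted curve. By \ref{L:local}(i), stabilizers need only be checked where markings collide.

\smallskip
\emph{Step 1: there is an admissible model.} The closure of $\bar f(C_K)$ in $X_R$ is proper of relative dimension at most $1$, hence projective. Treat equal markings as one, add auxiliary markings, and take the stable limit. This gives a model $C$ in which two markings meet only if they are equal.

Let $s$ be one of the markings, with local equation $z$. Over $R[\sigma]$, modify $C$ near $s$ to $\{zU=\sigma V\}$, with $s$ at $w=0$. Where $\sigma$ is invertible this is $C$. As before, call a valuation ring good if the limit has abelian stabilizer at $w=0$.

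Over $\bar K[[\sigma]]$ this family maps to the trivial model. The new tail goes to $s$, where the stabilizer is abelian. By \ref{L:compare}, the new tail has an abelian contraction in the $\sigma$-adic limit. By \ref{L:special}(i), applied to the family $\sigma=0$ over $R$, it also has one in the limit along $O_\infty$. So $O_\infty$ is good, and by \ref{L:gauss}(iii) so is $O_r$ for some integer $r$.

Pass to a trait dominating $O_r$. The new model has abelian stabilizer at $s$ and is unchanged near the other marked points. Repeating this for each marked point gives an admissible model.

\smallskip
\emph{Step 2: removing unstable components.} Condition \ref{D:stable}(i) passes to the closed fiber. Call a component of the closed fiber \emph{unstable} if it violates (ii) or (iii). Among all admissible models, over all extensions of $R$, choose $C$ with the fewest components in the closed fiber. Subject to this, choose it with the fewest unstable components. We show that there are none.

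Suppose there is an unmarked constant bridge. The generic fiber is stable, so at least one of its nodes is smoothed. Contracting the bridge then gives an admissible model with fewer components, a contradiction.

Suppose there is an unstable tail $E$, and form the family \eqref{E:rescale}. The limit along $O_0$ is the closed fiber of the hull of $C$. Hence $O_+$ is good by \ref{L:cone}, and $O_r$ is good for small $r>0$.

If $t=0$, then $E$ is the specialization of a constant tail $E_K$ of weight at most $1$. By stability $E_K$ has no abelian contraction. By \ref{L:cone} the $\sigma$-adic valuation ring of $K(\sigma)$ is not good. Since goodness is an open condition, $O_\infty$ is not good either.

Whether or not $t=0$, it now follows from \ref{L:gauss} that there is a largest $r\leq v(t)$ with $O_r$ good, and that $r$ is positive and rational. Over a trait dominating $O_r$, the family \eqref{E:rescale} gives a model $C'$. In its closed fiber the markings of $E$ all lie at $w=0$. So $C'$ is admissible.

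If $r=v(t)$, then $C'$ is the contraction of $E$ and has fewer components, a contradiction. So $r<v(t)$, and $E$ has been replaced by a tail $E'$.

Suppose $E'$ has an abelian contraction. Rescale it with a new parameter $\sigma'$. As above, the Gauss valuation giving $\sigma'$ a small value $r'>0$ is good. The resulting family is \eqref{E:rescale} with parameter $\sigma\sigma'$, and the valuation restricts to $v_{r+r'}$ on $K(\sigma\sigma')$. This contradicts the maximality of $r$. So $E'$ is stable.

By \ref{D:stable}(i), any other constant tail of weight at most $1$ is disjoint from $E$, so the hull is unchanged along it. The bridges are unchanged too. Thus $C'$ has as many components as $C$ and fewer unstable ones. This contradiction shows that the hull of $C$ is stable.

\subsection{Quasicompactness}
Assume that $X$ is projective. By \ref{C:few}(i), every constant tail of a stable map is marked, so there are at most $n$ of them. Merge coinciding markings and add one new marking on each constant tail. The coarse map becomes a Kontsevich stable map of degree $d$ with at most $2n$ markings.

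So the coarse maps lie in a quasi-compact open substack of $\ms S(X)$. Its preimage in $\ms S(\cX)$ is noetherian by \ref{T:pre}, and contains $\ms K_{g,\ba}(\cX,d)$ as an open substack. Hence $\ms K_{g,\ba}(\cX,d)$ is of finite type, and therefore proper. This proves \ref{T:main}, except for the statement on global quotients, which is proved in \ref{S:quot}.

\section{Stabilization}

\subsection{Contractions}\label{S:contr}
A stable map has no unmarked constant bridge or tail. So a stabilization can only collapse marked trees to smooth points. We spell out the contractions of \cite[\S6]{OWI} in this case.

Let $\bC$ be a generalized log twisted curve, and let $q\colon C\to D$ collapse only marked trees. Give $D$ the induced markings, the stack structure of $\ms C$ at its nodes, and an admissible sheaf $\ms N'$. Call the result $\bD$. Then $\bC\to\bD$ is a \emph{contraction} if, for every marked geometric point $x$ of $D$ and every $\theta\in\ms N'_x$:
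\begin{enumerate}
\item[(a)] for each marked point $y\in q^{-1}(x)$, the vector $(\theta_i)_{s_i\ni y}$ lies in $\ms N_y$;
\item[(b)] for each tree $T\subset q^{-1}(x)$, the number $\theta_T=m_T\sum_{s_i\in T}\theta_i$ is an integer, where $m_T$ is the order of the stabilizer at the node of $T$.
\end{enumerate}
These conditions are open, so contractions form a stack \'etale over $\fM^{glt}$. On its universal curve we have, locally,
\[
q^*\sum\theta_is_i=\sum\theta_is_i+\sum_T\theta_T\ms T,
\]
where $\ms T$ is the reduced divisor swept out by $T$. This is an effective Cartier divisor on $\ms C$. So we get a morphism $Q\colon\ms C\to\ms D$, and $Q^*\mc L_\theta$ has ages $\theta$. Universally $Q$ is proper and birational with normal target, so its geometric fibers are connected.

An $\ba$-stabilization of $(\bC,f)$ consists of a contraction, an $\ba$-stable map $f'\colon\ms D\to\cX$, and an isomorphism $f'Q\simeq f$.

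\begin{lem}\label{L:pic}
Let $\bC\to\bD$ be a contraction over a noetherian scheme, and let $V\to D$ be \'etale.
\begin{enumerate}
\item[(i)] $Q^*$ is fully faithful on the groupoid of line bundles on $\ms D_V$. Its image contains every torsion line bundle on $\ms C_V$ whose ages over each point $x$ come from $\ms N'_x$.
\item[(ii)] A section of a line bundle $Q^*\mc L$ that vanishes over the complement of the markings of $D$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The question is local on $V$. The bundles $Q^*\mc L_\theta$ are distinguished by their ages, and $q_*\ms O_C^\times=\ms O_D^\times$. This gives full faithfulness.

For the image, twist by some $Q^*\mc L_\theta$ to get a bundle with trivial ages at the markings and degree $0$ on each component of $q^{-1}(x)$. Its degree on each tree shows that its ages at the nodes are trivial too. So it descends to $C$. It is trivial on $q^{-1}(x)$ and $R^1q_*\ms O_C=0$, so it descends to $D$.

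(ii) By flatness and Krull's intersection theorem we may work over an algebraically closed field. The section vanishes at the node of each collapsed tree. The bundle has degree $0$ on every component of the tree, so the section vanishes on all of them.
\end{proof}

\subsection{Proof of \ref{T:stab}(i)}
Call a tree \emph{collapsible} if it has $\ba$-weight at most $1$ and has an abelian contraction. By \ref{D:stable}(i), two collapsible trees cannot cover the curve, so they are nested or disjoint.

First work over an algebraically closed field, and suppose that $f\simeq f'Q$ with $f'$ representable. We claim that $f'$ is $\ba$-stable if and only if the nontrivial fibers of $q$ are exactly the maximal collapsible trees.

These fibers map to residual gerbes of $\ms D$, so they have abelian contractions. Hence the points of $D$ have $\ba$-weight at most $1$ if and only if these fibers are collapsible. Assume this. Condition \ref{D:stable}(ii) is inherited from $C$. Since $Q$ has connected fibers, a constant tree of $D$ and its preimage have the same monodromy group in $H$. By \ref{P:central}, one is collapsible if and only if the other is. So \ref{D:stable}(iii) holds for $f'$ exactly when $q$ collapses every collapsible tree. This proves the claim.

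Now let $(\bC,f)$ be $\bb$-stable over a noetherian scheme $S$. We work \'etale locally near a geometric point $s$. Extend the contraction of the maximal collapsible trees of $C_s$ to $q\colon C\to D$.

Let $x$ be a marked point of $D_s$, lying on the markings $s_i$, $i\in I$. Choose an affine \'etale neighborhood $V$ of $x$ with $V\times_X\cX=[W/G]$ as in (T1). On the fiber of $\ms C$ over $x$, the $H$-torsor has abelian monodromy group. Its preimage $A\subset G$ is commutative at $x$, because $\cX$ is central. So we may take $A$ diagonalizable.

The map $[W/A]\to[W/G]$ is finite \'etale, and $f$ lifts along it on the fiber over $x$. By properness of $\ms C\to D$, after shrinking $V$ we get a lift $\ms C_V\to[W/A]$. This is an $A$-torsor $P\to\ms C_V$ with an equivariant map $P\to W$. Shrinking further, we may assume that $V$ meets no other markings, that $V\to D$ is an isomorphism over $\sum_{i\in I}s_i$, and that this divisor has an equation $h$ on $V$.

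All trees collapsed by $q$ are now collapsible. The locus in $S$ where some collapsible tree is not collapsed is closed by \ref{L:special}. It misses $s$, and we remove it.

The characters of $A$ give torsion line bundles on $\ms C_V$. Their ages form a subgroup of $(\Q/\Z)^I$, and so define an admissible monoid. Doing this for each $x$ gives a sheaf $\ms N'$. Condition (a) is clear, and (b) holds because these bundles have degree $0$ on each tree. So we have a contraction $\bC\to\bD$. By \ref{L:pic}(i), $P=Q^*P_0$ for a unique $A$-torsor $P_0\to\ms D_V$. By the choice of $\ms N'$, the map $\ms D_V\to BA$ is representable. So $P_0$ is a scheme, finite over $V$.

Consider any stabilization $f'$ over a noetherian $S$-scheme $S'$. By the claim, its coarse contraction is $q_{S'}$. Since contractions have connected fibers, $f'$ lifts uniquely to $[W/A]$, compatibly with the lift of $f$. It is representable, so the characters of $A$ restrict onto those of each stabilizer. This forces its admissible sheaf to be $\ms N'$. By \ref{L:pic}(i) its torsor is $P_{0,S'}$. Away from the markings $Q$ is an isomorphism. So a stabilization over $S'$ is the same as a factorization of $P_{S'}\to W$ through $P_{0,S'}$, for each $x$.

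By \ref{L:pic}(ii) we have
\[
\Gamma(P_{0,S'},\ms O)\subset\Gamma(P_{S'},\ms O)\subset\Gamma(P_{0,S'},\ms O)[1/h].
\]
So a factorization is unique. Choose $e$ such that a finite set of generators of $\ms O_W$ over $\ms O_V$ maps into $h^{-e}\ms O_{P_0}$. A factorization exists if and only if their images in $h^{-e}\ms O_{P_0}/\ms O_{P_0}$ vanish over $S'$. This quotient is a vector bundle on $S$, so the condition defines a closed subscheme. If $C$ is smooth there are no trees, and the map is already $\ba$-stable. \qed

\subsection{Proof of \ref{T:stab}(ii)}
Let $G=\Delta\rtimes H$ be a stabilizer over an algebraically closed field $k$ of characteristic $p$, and let $\gamma\in H$ act nontrivially on $\Delta$. The order $m$ of $\gamma$ is prime to $p$. So $\gamma$ acts nontrivially on the character group of $\Delta$ modulo $p$, that is, on $\mathfrak g=\operatorname{Lie}G$.

Let $\ms E$ be $\PP^1$ rooted to order $m$ at $2m$ distinct points $c_i$, with the $\langle\gamma\rangle$-torsor $y^m=\prod(z-c_i)$. At $\infty$, attach a second $\PP^1$ with two markings and the trivial torsor. This gives a twisted stable map $f\colon\ms C\to BG\subset\cX_k$. Let all $b_i$ be $1$. Let $a_i$ be $1/(2m)$ for the markings on $E$, and $1$ for the other two.

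Write $\mathfrak g$ also for the associated bundle. On $\ms E$ it has a line summand of degree $0$ with nonzero age at each $c_i$. The pushforward of this summand to $\PP^1$ has degree at most $-2$, so $H^1(\ms E,\mathfrak g)\neq0$. Lift a nonzero class to $H^1(\ms C,\mathfrak g)$. It defines a locally trivial deformation $f_\epsilon\colon\ms C_{k[\epsilon]}\to BG$ of $f$. Its restriction to $\ms E$ is nontrivial, also as a map to $\cX$, since $BG\to\cX_k$ is a closed immersion.

By \cite[\S5]{AOV}, the stack $\ms K_{0,\bb}(BG)$ is flat over $\overline{\mc M}_{0,n}$. So maps from smooth curves are schematically dense in it. Any closed substack of $\ms K_{0,\bb}(\cX)$ containing the maps from smooth curves therefore contains $f_\epsilon$.

Suppose that $f_\epsilon$ has an $\ba$-stabilization. The contraction is constant over $k[\epsilon]$, by \'etaleness, and it must collapse $E$. So $f_\epsilon|_{\ms E}$ is pulled back from a first-order deformation of a map $BA\to\cX$, where $BA$ is a residual gerbe of $\ms D$. That deformation is trivial on the flat cover $\Spec k\to BA$ given by a general point of $E$. It is therefore classified by $H^1(BA,\mathfrak g)=0$. So $f_\epsilon|_{\ms E}$ is trivial, a contradiction. \qed

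\section{Global quotient structure and projectivity}

Assume that $X$ is projective, and write $\ms K=\ms K_{g,\ba}(\cX,d)$.

\subsection{Global quotients}\label{S:quot}
We adapt \cite{AGOT}, as is done in \cite{OW}. By \cite[2.12]{EHKV}, a stack of finite type over $B$ is a global quotient if and only if it has a vector bundle on which all stabilizers act faithfully. Let $\mc V$ be such a bundle on $\cX$.

Constant tails are marked, so $\mc L=\omega_C(2\sum s_i)\otimes\bar f^*\ms O_X(3)$ is ample on the fibers of the universal coarse curve. For large $m$, the sheaf $\mc L^m$ is relatively very ample, and the pushforward of $f^*\mc V\otimes\mc L^m$ to $C$ is relatively globally generated. Both push forward to vector bundles on $\ms K$, compatibly with base change.

Consider an automorphism of a stable map, over any base, that acts trivially on these two bundles. It is the identity on $C$. On the open set where $\ms C=C$, it is an automorphism of $f$ acting trivially on $f^*\mc V$, hence trivial. This open set is schematically dense in $\ms C$, which is finite over $C\times_X\cX$. So the automorphism is trivial on $(\ms C,f)$. It is trivial on $\bC$ because $\fM\to\fT$ is representable. This completes the proof of \ref{T:main}. \qed

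\begin{lem}\label{L:qf}
If $\cX$ is central, then over an algebraically closed field only finitely many stable maps have a given coarse map.
\end{lem}

\begin{proof}
By (T2) there are finitely many choices for $\ms C^\dagger\to\cX$, and so for $f$ away from the markings. The stabilizers have bounded order, so there are finitely many choices for $\ms N$.

It remains to bound the extensions of $f$ over the chart \eqref{E:chart} at a marked point, with target $[W/(\Delta\times H)]$. The map to $W$ is determined by density once the torsor is extended. The chart carries finitely many $H$-torsors, each with finitely many identifications on the punctured chart.

For $\Delta$ we may treat each factor $\mu_m$ separately. An extension of a $\mu_m$-torsor has an underlying line bundle $\mc L_\theta$. Two extensions with the same $\theta$ differ by a meromorphic function on $C$ whose $m$th power is a unit. Such a function is a unit, so the extensions agree.
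\end{proof}

\subsection{Proof of \ref{T:proj} for central stacks}
For $j\geq1$, let $C\to C^{(j)}$ collapse the constant trees of weight at most $1$ with fewer than $j$ markings. This class of trees is constant in flat families and closed under passing to subtrees. So the contraction exists over $\ms K$. By \ref{C:few}(i) we have $C^{(2)}=C$. The map $C^{(n+1)}\to X$ is $\ba$-stable, and defines a morphism $\ms K\to\ms K_{g,\ba}(X,d)$. Let $\mc T_j$ be the tensor product of the tangent lines to $C^{(j)}$ at the $n$ markings.

\smallskip
\emph{Claim.} Let $Z\to S$ be a proper morphism of noetherian $B$-schemes, with a quasi-finite $S$-morphism $Z\to\ms K_S$. Suppose that $C^{(j)}_Z$, with its markings and its map to $X$, is pulled back from $S$. Then $\bigotimes_{2\leq i<j}\mc T_i^{c_i}$ is $S$-ample for $0\ll c_2\ll\dots\ll c_{j-1}$.

\smallskip
For $j=2$, the morphism $Z\to S$ is finite by \ref{L:qf}. We pass from $j$ to $j+1$. Relative ampleness can be checked on strata of $S$ and on reduced components of $Z$. So we may assume that $Z$ is integral and that any two markings of $C^{(j+1)}$ are equal or disjoint.

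The map $C^{(j)}\to C^{(j+1)}$ collapses tails with exactly $j$ markings. By \ref{P:compare}, the markings on such a tail do not all coincide. Fix a set $J$ of $j$ markings that agree in $C^{(j+1)}$, with no other marking at that point. The locus in $Z$ where the corresponding tail is present is closed. It is also the open locus where these markings do not all coincide in $C^{(j)}$. So it is empty or all of $Z$.

In the second case, remove the node from the tail and take one marking $s_i$, $i\in J$, as origin. This identifies the rest of the tail with the tangent line at $s_i$. The other $j-1$ markings become sections of that line bundle with no common zero. They define a map $Z\to\PP^{j-2}$ from which the tail is pulled back. Under this map, $\ms O(1)$ pulls back to the tangent line at each marking in $J$.

Let $S'$ be the product over $S$ of these projective spaces. Then $C^{(j)}_Z$ is pulled back from $S'$, and $\mc T_j$ is the pullback of an $S$-ample bundle on $S'$. By induction, $\bigotimes_{i<j}\mc T_i^{c_i}$ is $S'$-ample. Tensoring with a large power of $\mc T_j$ proves the claim.

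Apply the claim with $j=n+1$ (or $j=2$ if $n=0$). Take for $S$ a smooth cover of $\ms K_{g,\ba}(X,d)$, and for $Z$ a scheme finite and surjective over the base change of $\ms K$ to $S$ \cite[2.7]{EHKV}. A power of the resulting line bundle descends to $K_{g,\ba}(\cX,d)$, and is ample relative to $K_{g,\ba}(X,d)$. \qed

\subsection{A nonprojective moduli space}
Let $\cX$ and $\ba$ be as in the second part of \ref{T:proj}. We map a smooth space $V$ to $K_{0,\ba}(\cX,1)$ and find a numerically trivial effective cycle on $V$.

\smallskip
\emph{The space $V$.} Let $V$ parametrize the following data:
\begin{itemize}
\item a prestable map $C\to\PP^1$ of genus $0$ and degree $1$ that is an isomorphism near $\infty$;
\item three smooth points $x_1,x_2,x_3$ over $\mathbf A^1$, not necessarily distinct;
\item a cotangent vector $\zeta_i$ at each $x_i$.
\end{itemize}
We require that every constant bridge contain some $x_i$, and that every constant tail contain some $x_i$ with $\zeta_i\neq0$.

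These objects have no automorphisms. Also $V$ is open in a vector bundle over the smooth stack of three-pointed prestable maps, so it is smooth. The locus where $C$ is smooth is $\mathbf A^6$. Its complement is the union of seven irreducible divisors $\delta_J$, for $\emptyset\neq J\subset\{1,2,3\}$. On $\delta_J$ there is a constant tree containing exactly the points $x_i$ with $i\in J$. Hence the $\delta_J$ generate $\operatorname{Pic}V$.

\smallskip
\emph{The stable maps.} Work \'etale locally on $V$, with a local equation $z_i$ for $x_i$. Adjoin square roots of the smoothing parameters of the nodes, and elements $\eta_i$ with $\zeta_i=\eta_i^2\,dz_i$.

Put three markings of weight $1/9$ at each $x_i$, and the last marking at $\infty$. Give stack structure of order $2$ to $\infty$ and to the nodes. At the light markings, use the admissible monoid generated over $\mathbf N^9$ by the vector $(\frac12,\frac12,\frac12)$ in each triple. For each $i$ there is an \'etale double cover $\ms Y_i\to\ms C$ with nonzero ages exactly at the $i$th triple and at $\infty$. Near $x_i$ it carries an anti-invariant function $y_i$ with $y_i^2=z_i^3$. The three covers define a representable map $\ms C\to B\mu_2^3$.

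Put
\[
\phi_i=\frac{1+\eta_iy_i/z_i}{1-\eta_iy_i/z_i}.
\]
The involution of $\ms Y_i$ inverts $\phi_i$. The function $\phi_i^p$ is a unit near $x_i$, since $(y_i/z_i)^p=y_iz_i^{(p-3)/2}$. Use $\phi_i$ to glue the torsor of $p$th roots of $\phi_i^p$ near $x_i$ to the trivial $\mu_p$-torsor elsewhere. The involution lifts, so we get a $(\mu_p\rtimes\mu_2)$-torsor on $\ms C$. Together these give a representable map $\ms C\to\cX$.

This map is stable. Indeed, a constant tail $E$ contains some $x_i$ with $\eta_i\neq0$. The coarse space of $\ms Y_i|_{\ms E}$ is a cuspidal cubic, and the $\mu_p$-torsor on it has class $2\eta_i\neq0$ in $\operatorname{Pic}^0=\mathbf G_a$. An abelian subgroup scheme of $\mu_p\rtimes\mu_2$ that surjects onto $\mu_2$ meets $\mu_p$ trivially. So $E$ has no abelian contraction.

At a geometric point, a different choice of $z_i$ and $\eta_i$ replaces $\phi_i$ by $\phi_i^{\pm1}$ times a unit of the cuspidal ring. The sign is absorbed by the involution. So the isomorphism class of the stable map depends only on the point of $V$. Our covers of $V$ are flat and generically \'etale, so their self-products are reduced. The construction therefore descends to a morphism $V\to K_{0,\ba}(\cX,1)$.

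\smallskip
\emph{The cycle.} Let $E_i$ denote a tail containing only $x_i$, with $\zeta_i\neq0$. Consider the following complete rational curves in $V$. We list their nonzero intersection numbers with the $\delta_J$.
\begin{itemize}
\item On $L$ we have $x_1=x_2=x_3=0$, $\zeta_2=\zeta_3=0$ and $\zeta_1=\tau^{-1}dz$, for $\tau\in\PP^1$. The family is the blowup of $\PP^1\times\PP^1$ at $z=\tau=0$. So $L\cdot\delta_{123}=1$.
\item On $C_{ij}$, the point $x_j$ moves along a fixed tail $E_i$, with $\zeta_j=0$. The third point stays fixed on the main component. The family of tails is $\PP^1\times\PP^1$, blown up where $x_j$ meets the node. So $C_{ij}\cdot\delta_i=1$ and $C_{ij}\cdot\delta_{ij}=-1$.
\item On $F$, the main component and the tails $E_1,E_2,E_3$ are attached to the four sections of the universal curve over $\overline M_{0,4}$. Each section has self-intersection $-1$. So $F\cdot\delta_{123}=-1$, while $F\cdot\delta_i=-1$ and $F\cdot\delta_{ij}=1$ for all $i\neq j$.
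\end{itemize}
The cycle
\[
L+F+C_{12}+C_{23}+C_{31}
\]
has degree $0$ on every $\delta_J$, and so on every line bundle on $V$. Each of the five curves has nonconstant image in $K_{0,\ba}(\cX,1)$, since the topological type of $C$ varies along it. Each maps to a point of $K_{0,\ba}(\PP^1,1)$. An ample or relatively ample line bundle would thus have positive degree on all five. So none exists, and the proof of \ref{T:proj} is complete. \qed

\end{document}
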